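\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\F{\mathbf F}
\newcommand\IC{\mathcal{IC}}
\newcommand\Cob{\mathcal C}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Out{\mathrm{Out}}
\newcommand\bN{\mathsf N}
\newcommand\bG{\mathsf G}
\newcommand\bD{\mathsf D}
\newcommand\bL{\mathsf L}
\newcommand\bSp{\mathsf{Sp}}
\newcommand\Ann{\mathbb A}

\begin{document}

\title{Claspers and finite type invariants of arbitrary $3$--manifolds}
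\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For knots and for integral homology spheres, Goussarov and Habiro showed that finite type invariants carry exactly the same information as the clasper surgery equivalence relations. We determine what becomes of this correspondence for arbitrary compact oriented $3$--manifolds, when invariants of all degrees are used. Two $3$--manifolds have the same finite type invariants if and only if, for every $k$ and every prime power $q$, they are related by $Y_k$--surgeries and by surgeries on $q$ parallel copies of tree claspers. If the first homology group is marked, the second kind of move can be omitted, so the correspondence holds. Without a marking it holds for closed manifolds up to finite ambiguity, and this ambiguity can be arbitrarily large, even among homology $3$--tori. In particular, finite type invariants determine neither the cohomology ring nor the Alexander polynomial of a closed $3$--manifold.
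\end{abstract}

\maketitle

\section{Introduction}

The theory of Goussarov and Habiro \cite{Go,Ha,GGP} compares $3$--manifolds in two ways. One is geometric: two manifolds are \emph{$Y_k$--equivalent} if they are related by surgeries on tree claspers with $k$ nodes. The other uses \emph{finite type invariants}, which are the functions that behave polynomially under such surgeries. An invariant of type $d$ is constant on each $Y_{d+1}$--equivalence class. We say that two manifolds \emph{have the same finite type invariants} if they are $Y_1$--equivalent and no invariant of any finite type, with values in any abelian group, distinguishes them.

The basic problem of the theory is whether the invariants are as strong as the equivalence relations. For knots in $S^3$ and for integral homology spheres they are, degree by degree \cite{Go,Ha}. For string links and homology cylinders the degree by degree statement is the Goussarov--Habiro conjecture, and Massuyeau \cite{Ma07} proved that the invariants of all degrees together determine the $Y_k$--equivalence class. These results depend on the fact that the equivalence classes form a group. General $3$--manifolds do not form a group, and for them the degree by degree statement is false; see \cite[Section 8.4]{Ha} and the example in \cite[Section 3]{Ma07}. There remains the question of what the invariants of all degrees know about a general $3$--manifold. We answer it here.

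By a \emph{$q$--fold move} we mean surgery on $q$ parallel copies of a tree clasper.

\begin{theorem}\label{main}
For two compact connected oriented $3$--manifolds $M$ and $M'$ with the same boundary, the following conditions are equivalent.
\begin{enumerate}
\item $M$ and $M'$ have the same finite type invariants.
\item For every $k\ge1$ and every prime power $q$, the manifolds $M$ and $M'$ are related by a finite sequence of $Y_k$--surgeries, $q$--fold moves and their inverses.
\end{enumerate}
\end{theorem}

The other results say when the $q$--fold moves can be dispensed with. A \emph{marking} of $M$ is an isomorphism of $H_1(M;\Z)$ with a fixed group. Clasper surgery transports markings, so the whole theory makes sense for marked manifolds.

\begin{theorem}\label{marked}
Two marked compact connected oriented $3$--manifolds have the same finite type invariants if and only if they are $Y_k$--equivalent for all $k$.
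\end{theorem}

\begin{theorem}\label{finite}
Let $M$ be a closed connected oriented $3$--manifold and let $k\ge1$. The manifolds that have the same finite type invariants as $M$ lie in finitely many $Y_k$--equivalence classes.
\end{theorem}

One cannot replace ``finitely many'' by ``one'', or by any fixed number.

\begin{theorem}\label{examples}
Let $m\ge2$.
\begin{enumerate}
\item There are $m$ closed aspherical $3$--manifolds with torsion-free homology which have the same finite type invariants and pairwise non-isomorphic integral cohomology rings. No two of them are $Y_2$--equivalent.
\item For each $k\ge1$ there are $m$ aspherical integral homology $3$--tori, all $Y_k$--equivalent to $T^3$, which have the same finite type invariants and pairwise inequivalent Alexander polynomials. For some $l$, no two of them are $Y_l$--equivalent.
\end{enumerate}
\end{theorem}

Thus the Goussarov--Habiro correspondence is false for closed $3$--manifolds even if the degree is unrestricted. The reason is arithmetic. Finite type invariants examine a manifold one prime at a time, and the identifications of first homology that they find at different primes need not come from one identification over $\Z$. The manifolds with given invariants behave like a genus of quadratic forms, and Theorem~\ref{finite} is the finiteness of its class number.

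Our theorems concern all degrees at once. They do not settle the Goussarov--Habiro conjecture in a fixed degree (\cite[Conjecture 6.13]{Ha} and its analogue for homology cylinders), nor whether finite type invariants separate knots or homology cylinders. See \cite{FMS} for the current state of the theory of homology cylinders.

Several ideas below come from earlier work. We describe $Y_k$--equivalence classes as double cosets. This is modelled on the classification of links up to link-homotopy by Habegger and Lin \cite{HL}, and on the double cosets attached to Heegaard splittings \cite{Bi}. The passage from finite $p$--groups to finite type invariants is due to Massuyeau \cite{Ma07}. His results contain the case of homology cylinders in Theorem~\ref{marked}, and give for homology cylinders a surgery description of the invariants with values in $\F_p$. Theorem~\ref{finite} is analogous to Pickel's theorem on nilpotent groups with the same finite quotients \cite{Pi}, and relies on the same theorems of Borel and Serre. Failures of local-to-global principles were used by Funar \cite{Fu} to find torus bundles with the same quantum invariants. Powers of a periodic map were used by Hempel \cite{He} to find Seifert manifolds whose groups have the same finite quotients. Bar-Natan and Lawrence \cite{BL} found distinct lens spaces with the same LMO invariant.

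The paper is arranged as follows.

In Section~\ref{sec2} we recall the groups of homology cobordisms of a surface, and relate them to finite type invariants of a $3$--manifold by means of a Heegaard splitting.

In Section~\ref{sec3} we identify $Y_k$--equivalence classes with double cosets (Theorem~\ref{double}). For marked manifolds the ambient group is nilpotent.

In Section~\ref{sec4} we deduce Theorems~\ref{main} and~\ref{marked}.

In Section~\ref{sec5} we show that unmarked classes are orbits of a group that acts arithmetically (Proposition~\ref{arith}), and deduce Theorem~\ref{finite}.

In Section~\ref{sec6} we construct the examples from closed braids in $T^3$. This section is independent of Sections~\ref{sec3}--\ref{sec5}.

\subsection{Preliminaries}
All $3$--manifolds are smooth, compact, connected and oriented. A nonempty boundary is identified with a fixed surface. Diffeomorphisms preserve orientations and these identifications, and we do not distinguish between diffeomorphic manifolds. Homology has integer coefficients unless others are shown.

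A \emph{tree clasper} is a tree clasper in the sense of \cite{Ha} with at least one node and with no disk-leaves. Its \emph{degree} is its number of nodes, and a \emph{$Y$--graph} is a tree clasper of degree $1$. A tree clasper is an embedded planar surface, so its parallel copies are defined by pushing it in the normal direction. The $Y_k$--equivalence is called $A_k$--surgery equivalence in \cite[Section 8.4]{Ha}.

For a group $G$, we write $I(G)$, or just $I$, for the augmentation ideal of $\Z[G]$. Algebraic groups are linear and defined over $\Q$.

\section{Homology cobordisms and finite type invariants}\label{sec2}

\subsection{Surgery equivalence and finite type invariants}
A \emph{$Y_k$--surgery} is a surgery on a tree clasper of degree $k$. Its inverse is again a $Y_k$--surgery, and $Y_{k+1}$--equivalence implies $Y_k$--equivalence \cite{Ha,GGP}. Surgery on a tree clasper $G$ in $M$ induces an isomorphism $H_1(M)\to H_1(M^G)$, characterized by compatibility with the inclusions of the exterior of $G$. We use it to transport markings. Diffeomorphisms of marked manifolds are required to respect the markings.

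\begin{definition}
For disjoint $Y$--graphs $G_0,\dots,G_d$ in $M$, put
\[
[M;G_0,\dots,G_d]=\sum_{S\subset\{0,\dots,d\}}(-1)^{|S|}\,M^{G_S},\qquad G_S=\bigcup_{i\in S}G_i .
\]
A function from a $Y_1$--equivalence class of (marked) $3$--manifolds to an abelian group is an \emph{invariant of type $d$} if its linear extension vanishes on all these sums.
\end{definition}

Invariants of type $d$ are unchanged by $Y_{d+1}$--surgeries \cite{Ha,GGP}.

\begin{lemma}\label{disjoint}
Let $R_0,\dots,R_d$ be disjoint compact $3$--dimensional submanifolds of the interior of $M$, and let $R_i'$ be $Y_1$--equivalent to $R_i$. Let $M_S$ be obtained by replacing $R_i$ with $R_i'$ for $i\in S$. Then $\sum_S(-1)^{|S|}f(M_S)=0$ for every invariant $f$ of type $d$.
\end{lemma}

\begin{proof}
The manifold $R_i'$ is the result of surgery on disjoint $Y$--graphs $G_{i,1},\dots,G_{i,r_i}$ in $R_i$. By telescoping, $\sum_S(-1)^{|S|}M_S$ is the sum over all $(j_0,\dots,j_d)$ of the elements $[M';G_{0,j_0},\dots,G_{d,j_d}]$. Here $M'$ is the result of surgery on the $G_{i,j}$ with $j<j_i$.
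\end{proof}

\subsection{Groups of homology cobordisms}
Let $\Sigma$ be a closed connected oriented surface of genus $g$, and put $H=H_1(\Sigma)$. A \emph{homology cobordism} $x$ is a cobordism from $\Sigma$ to $\Sigma$ for which the inclusions $i_-$ and $i_+$ of the left and right ends induce isomorphisms in homology. Put $x_*=(i_-)_*^{-1}(i_+)_*\in\Sp(H)$. Homology cobordisms form a monoid $\Cob$ under gluing from left to right, and $(xy)_*=x_*y_*$. The submonoid $\IC$ of \emph{homology cylinders} is defined by $x_*=1$.

Fix $k\ge1$ and put
\[
\Gamma=\Cob/Y_k,\qquad N=\IC/Y_k .
\]
Let $N_j\subset N$ be the image of the homology cylinders that are $Y_j$--equivalent to $\Sigma\times[0,1]$. We use the same letter for a homology cobordism and its class in $\Gamma$.

The following facts are due to Goussarov \cite{Go} and Habiro \cite[Section 8.5]{Ha}. See also \cite{GGP,MM}, \cite[Section 3]{Ma07} and \cite[Section 5]{HM}.

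\begin{proposition}\label{known}
\leavevmode
\begin{enumerate}
\item We have $N_1=N$. The monoid $\Gamma$ is a group, and $x\mapsto x_*$ gives an exact sequence $1\to N\to\Gamma\to\Sp(H)\to1$.
\item The group $N$ is finitely generated, $[N_i,N_j]\subset N_{i+j}$, and $N_k=1$. The group $N_j/N_{j+1}$ is generated by the surgeries on single tree claspers of degree $j$ in $\Sigma\times[0,1]$. Surgery on a disjoint union of such claspers represents the sum of their classes.
\item The $\Sp(H)$--module $N_j/N_{j+1}$, with action induced by conjugation, has a finite filtration whose successive quotients are quotients of tensor powers of $H$.
\item For $x\in\IC$, the image of $[x;G_0,\dots,G_d]$ in $\Z[N]$ lies in $I(N)^l$ whenever $l\le(d+1)/k$.
\end{enumerate}
\end{proposition}

Part (3) expresses the surjectivity of the surgery map from Jacobi diagrams. Part (4) follows from Habiro's lemma in \cite[Section 3]{Ma07}. That lemma writes $[x;G_0,\dots,G_d]$ as a linear combination of products of differences of $Y_{j_1}$--, $\dots$, $Y_{j_r}$--equivalent cylinders, with $j_1+\dots+j_r=d+1$. Such a product vanishes in $\Z[N]$ if some $j_i\ge k$.

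For a Lagrangian direct summand $L\subset H$, let $U_L\subset\Sp(H)$ be the group of elements that preserve $L$ and act trivially on $H/L$. Let $\Gamma_L\subset\Gamma$ be its preimage.

\begin{lemma}\label{nilp}
The group $\Gamma_L$ is finitely generated and nilpotent.
\end{lemma}

\begin{proof}
By duality $U_L$ acts trivially on $L$, so it is a finitely generated abelian group. It acts nilpotently on $H$, hence on every tensor power of $H$, hence on every $N_j/N_{j+1}$. So the filtration $\Gamma_L\supset N_1\supset\dots\supset N_k=1$ can be refined to a finite central series.
\end{proof}

\subsection{Heegaard splittings}\label{heeg}
From now until the end of Section~\ref{sec5}, fix a $3$--manifold $M_0$ and put $H_0=H_1(M_0)$. Choose a Heegaard splitting $M_0=V\cup_\Sigma W$ with $V$ a handlebody. If $M_0$ is closed, then $W$ is a handlebody. Otherwise $W$ is a compression body containing $\partial M_0$. After stabilizing, we may assume that the genus satisfies
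\begin{equation}\label{genus}
g\ge4\quad\text{and}\quad g\ge 2d_0,
\end{equation}
where $d_0$ is the minimal number of generators of $H_0$. Let $L_V$ and $L_W$ be the kernels of $H\to H_1(V)$ and $H\to H_1(W)$.

For $x\in\Cob$ we can form the manifolds $Vx$, $xW$ and
\[
M_x=VxW .
\]
If $x\in\IC$, then the inclusion of $V$ identifies $H_1(M_x)$ with $H_0$. We give $M_x$ this marking.

A union of claspers in $M_x$ lies in a neighborhood of a graph. It can therefore be isotoped off the spines of $V$ and $W$, and so into the interior of $x$. This has two consequences, for marked and for unmarked manifolds. Every manifold that is $Y_1$--equivalent to $M_0$ is of the form $M_x$ with $x\in\IC$. Every manifold that is $Y_k$--equivalent to $M_x$ is of the form $M_z$, where $z$ is $Y_k$--equivalent to $x$.

\begin{lemma}\label{pgroup}
The following hold for marked and for unmarked manifolds in the $Y_1$--equivalence class of $M_0$.
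\begin{enumerate}
\item If two manifolds are distinguished by a finite type invariant, then they are distinguished by one with values in $\Z/p^a$, for some prime power $p^a$.
\item Let $f$ be an invariant with values in $\F_p$. If $x\mapsto f(M_x)$ factors through a homomorphism from $N$ to a finite $p$--group, then $f$ is of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the universal invariant of type $d$. Its target is the free abelian group on the $Y_1$--equivalence class, modulo the elements $[M;G_0,\dots,G_d]$. Take $k=d+1$. By Lemma~\ref{disjoint}, the map $x\mapsto M_x$ induces a surjection from $\Z[N]/I^{d+1}$ onto this target, which is therefore finitely generated. A nonzero element of a finitely generated abelian group has nonzero image in some $\Z/p^a$.

(2) Let $P$ be the finite $p$--group. The augmentation ideal of $\F_p[P]$ is nilpotent, so the linear extension of $x\mapsto f(M_x)$ vanishes on $I(N)^l$ for some $l$. Any family of disjoint $Y$--graphs in $M_x$ can be moved into $x$. By Proposition~\ref{known}(4), $f$ is of type $kl-1$.
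\end{proof}

\section{$Y_k$--equivalence classes as double cosets}\label{sec3}

The group $\Gamma$ acts on the right on the $Y_k$--equivalence classes of manifolds with boundary $\partial V$. It acts on the left on the classes of manifolds with boundary $\partial W$.

\begin{definition}
Let $A\subset\Gamma$ be the stabilizer of the class of $V$, and $B\subset\Gamma$ the stabilizer of the class of $W$. Put
\[
\Gamma'=\Gamma_{L_V},\qquad A'=A\cap\Gamma',\qquad B'=B\cap\Gamma' .
\]
\end{definition}

Clasper surgery does not change the kernel of the map from the first homology of the boundary. Hence $a_*L_V=L_V$ for $a\in A$, and $b_*L_W=L_W$ for $b\in B$.

\begin{theorem}\label{double}
Let $x,x'\in\IC$.
\begin{enumerate}
\item $M_x$ and $M_{x'}$ are $Y_k$--equivalent as unmarked manifolds if and only if $x'\in AxB$ in $\Gamma$.
\item $M_x$ and $M_{x'}$ are $Y_k$--equivalent as marked manifolds if and only if $x'\in A'xB'$ in $\Gamma'$.
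\end{enumerate}
\end{theorem}

We need an elementary fact about the epimorphism $\eta\colon H_1(V)\to H_0$.

\begin{lemma}\label{lift}
For every $\alpha\in\Aut(H_0)$ there is $\tilde\alpha\in\Aut(H_1(V))$ with $\eta\tilde\alpha=\alpha\eta$.
\end{lemma}

\begin{proof}
Fix generators $h_1,\dots,h_{d_0}$ of $H_0$. It suffices to show that, for any epimorphism $\Z^g\to H_0$, some basis of $\Z^g$ maps to $(h_1,\dots,h_{d_0},0,\dots,0)$. By the Smith normal form there is a basis whose first $g-d_0$ elements map to $0$. The last $d_0$ elements then map to generators. Since $g\ge2d_0$, we can add combinations of the last $d_0$ elements to the first $d_0$ so that these map to $h_1,\dots,h_{d_0}$. We then use the first $d_0$ elements to make the last $d_0$ map to $0$.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{double}]
Let $x'=axb$ with $a\in A$ and $b\in B$. Then $M_{x'}$ is $Y_k$--equivalent to $(Va)x(bW)$. This is $Y_k$--equivalent to $VxW$ by surgeries in $Va$ and $bW$. The resulting isomorphism $H_1(M_x)\to H_1(M_{x'})$ is compatible with the inclusions of $x$. A class $h\in H$ at the left end of $x$ is homologous to $a_*h$ at the left end of $a$. So the isomorphism is the automorphism of $H_0$ induced by $a_*$. If $a\in\Gamma'$, it is the identity.
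\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem~\ref{double}]
After replacing $x$ by a $Y_k$--equivalent homology cylinder, we may assume that there is a diffeomorphism $\varphi\colon M_{x'}\to M_x$. Let $\alpha$ be the automorphism of $H_0$ that it induces, and let $\tilde\alpha$ be a lift as in Lemma~\ref{lift}. In case (2) we have $\alpha=1$, and we take $\tilde\alpha=1$.

The handlebody $\varphi(V)$ is a regular neighborhood of a wedge of $g$ circles. By general position we can isotope $\varphi$ so that $\varphi(V)$ lies in the interior of $Vx\subset M_x$. The induced map
\[
\varphi_*\colon H_1(V)\longrightarrow H_1(Vx)=H_1(V)
\]
differs from $\tilde\alpha$ by a homomorphism into $\ker\eta$. This kernel is generated by the boundaries of the meridian disks of $W$. We may push a finger from one of the $g$ circles through $Vx$ to such a boundary and slide it across the disk. This is an isotopy in $M_x$, and it changes the class of that circle in $H_1(Vx)$ by plus or minus the class of the boundary. After finitely many such isotopies we have $\varphi_*=\tilde\alpha$.

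Let $y$ be the complement in $Vx$ of the interior of $\varphi(V)$. Parametrize its left end by $\varphi|_\Sigma$, and its right end as the right end of $x$. The inclusion $\varphi(V)\subset Vx$ is an isomorphism in homology. By excision and Lefschetz duality, $y$ is a homology cobordism. By construction we have diffeomorphisms
\[
Vy\cong Vx,\qquad yW\cong x'W
\]
that respect the boundary parametrizations. The second is the restriction of $\varphi^{-1}$ to the complement of $\varphi(V)$. Hence $a=yx^{-1}$ lies in $A$ and $b=y^{-1}x'$ lies in $B$, and $x'=axb$.

Finally, $\varphi_*$ is the automorphism of $H/L_V$ induced by $y_*^{-1}=a_*^{-1}$. In case (2) it is the identity, so $a\in\Gamma'$. Since $b_*=a_*^{-1}$, also $b\in\Gamma'$.
\end{proof}

\section{The information carried by finite type invariants}\label{sec4}

\subsection{Marked manifolds}

\begin{proof}[Proof of Theorem~\ref{marked}]
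Manifolds that are $Y_k$--equivalent for all $k$ have the same finite type invariants. For the converse, let $M_x$ and $M_{x'}$ be marked manifolds that are not $Y_k$--equivalent. By Theorem~\ref{double}(2), $x'\notin A'xB'$.

By Lemma~\ref{nilp}, $\Gamma'$ is polycyclic. In a polycyclic group the product of two subgroups is closed in the profinite topology \cite{LW}. So $A'xB'=A'(xB'x^{-1})x$ is closed, and $x'$ lies outside the double coset in some finite quotient of $\Gamma'$. This quotient is nilpotent. It and all its subgroups are the direct products of their Sylow subgroups, so its double cosets are products of double cosets in its Sylow subgroups. Hence there is a homomorphism $\pi$ from $\Gamma'$ to a finite $p$--group, for some prime $p$, with $\pi(x')\notin\pi(A'xB')$.

For $z\in\IC$ define $f(M_z)\in\F_p$ to be $1$ if $\pi(z)\in\pi(A'xB')$, and $0$ otherwise. By Theorem~\ref{double}(2), $f$ is a well-defined invariant of marked manifolds. By Lemma~\ref{pgroup}(2) it is of finite type. It distinguishes $M_x$ from $M_{x'}$.
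\end{proof}

\begin{corollary}\label{bdy}
Suppose that $H_1(\partial M)\to H_1(M)$ is onto, as is the case for the exterior of a link in an integral homology sphere. Then an unmarked manifold $M'$ has the same finite type invariants as $M$ if and only if it is $Y_k$--equivalent to $M$ for all $k$.
\end{corollary}

\begin{proof}
Every manifold in the $Y_1$--equivalence class of $M$ is marked by its boundary. All surgeries and diffeomorphisms respect these markings.
\end{proof}

\subsection{Unmarked manifolds}

\begin{proposition}\label{local}
Let $x,x'\in\IC$, and suppose that the unmarked manifolds $M_x$ and $M_{x'}$ have the same finite type invariants. Let $K\subset N$ be a normal subgroup of $\Gamma$ such that $N/K$ is a finite $p$--group. Then $x'\in K\cdot AxB$.
\end{proposition}

\begin{proof}
Define $f(M_z)\in\F_p$ to be $1$ if $z\in K\cdot AxB$, and $0$ otherwise. Since $K$ is normal, $K\cdot AxB$ is a union of double cosets of $A$ and $B$. So $f$ is well defined by Theorem~\ref{double}(1). It is of finite type by Lemma~\ref{pgroup}(2). Hence $f(M_{x'})=f(M_x)=1$.
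\end{proof}

\begin{proof}[Proof of 1$\Rightarrow$2 of Theorem~\ref{main}]
Write $M=M_x$ and $M'=M_{x'}$, and let $q$ be a power of $p$. The equivalence relation on $\Cob$ generated by $Y_k$--surgeries and $q$--fold moves is compatible with the product. It therefore defines a quotient group $\Gamma/K$, and $K\subset N$.

By Proposition~\ref{known}(2), surgery on $q$ parallel copies of a tree clasper of degree $j$ represents $q$ times the class of that clasper in $N_j/N_{j+1}$. So each $KN_j/KN_{j+1}$ is a finitely generated abelian group killed by $q$. Hence $N/K$ is a finite $p$--group.

By Proposition~\ref{local}, $x'=w\cdot axb$ with $w\in K$, $a\in A$ and $b\in B$. Then $M_{x'}$ is related to $M_{axb}$ by the allowed moves, and $M_{axb}$ is $Y_k$--equivalent to $M_x$.
\end{proof}

\begin{proof}[Proof of 2$\Rightarrow$1 of Theorem~\ref{main}]
The case $k=1$ shows that $M$ and $M'$ are $Y_1$--equivalent. By Lemma~\ref{pgroup}(1) it suffices to consider an invariant $f$ of type $d$ with values in $\Z/p^a$. It is unchanged by $Y_{d+1}$--surgeries. Choose a power $q$ of $p$ such that $p^a$ divides $\binom qj$ for $1\le j\le d$. We show that $f$ is unchanged by $q$--fold moves.

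Let $f_i$ be the value of $f$ after surgery on $i$ parallel copies of a given tree clasper. Any $i$ members of a larger parallel family are isotopic to the first $i$. So by Lemma~\ref{disjoint} the sequence $(f_i)$ is killed by $\partial^{d+1}$, where $(\partial f)_i=f_{i+1}-f_i$. Hence
\[
f_q-f_0=\sum_{j=1}^d\binom qj(\partial^jf)_0=0 .\qedhere
\]
\end{proof}

\section{Arithmetic groups and finiteness}\label{sec5}

In this section $M_0$ is closed, so that both $L_V$ and $L_W$ are Lagrangian.

\subsection{A linear action}
Put
\[
\Lambda=\{(a,b)\in A\times B: a_*=b_*\},
\]
and let $\Lambda$ act on $N$ by $(a,b)\cdot x=axb^{-1}$. By Theorem~\ref{double}(1), the orbits are the $Y_k$--equivalence classes of unmarked manifolds that are $Y_1$--equivalent to $M_0$.

Let $\bar N$ be the quotient of $N$ by its torsion subgroup, which is finite. Choose $c$ greater than the nilpotency class of $\bar N$, and let $E$ be the quotient of $\Z[\bar N]/I^c$ by its torsion subgroup. This is a free abelian group of finite rank. By Jennings' theorem $\bar N$ embeds in $E$, so the natural map $e\colon N\to E$ has finite fibers. The map
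\[
x\mapsto axb^{-1}=(axa^{-1})(ab^{-1})
\]
is an automorphism of $N$ followed by a translation. So it extends linearly to $E$, and we obtain a representation $\rho\colon\Lambda\to\GL(E)$ for which $e$ is equivariant.

\begin{proposition}\label{arith}
Let $\bG$ be the Zariski closure of $\rho(\Lambda)$. Then $\rho(\Lambda)$ has finite index in $\bG(\Z)$.
\end{proposition}

We use the following known results. A subgroup of the rational points of an algebraic group is \emph{arithmetic} if it is commensurable with the group of integer points.
\begin{enumerate}
\item[(a)] A surjective morphism of algebraic groups maps arithmetic subgroups to arithmetic subgroups \cite{Bo66}. A Zariski dense subgroup of an arithmetic subgroup of a unipotent group has finite index in it \cite{Se}.
\item[(b)] Let $\Delta$ have finite index in $\SL_g(\Z)$ or in $\Sp_{2g}(\Z)$, where $g\ge3$. Every homomorphism $\Delta\to\GL_n(\Q)$ agrees on a subgroup of finite index with a morphism of algebraic groups \cite[Theorem 16.2]{BMS}.
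\item[(c)] Let $\Delta$ have finite index in $\Sp_{2g}(\Z)$, where $g\ge4$, and let $Z$ be an algebraic representation of $\Sp_{2g}$ over $\Q$. Then $H^2(\Delta;Z)=\kappa\otimes Z^{\Sp}$, where $\kappa\in H^2(\Delta;\Z)$ is the class of the universal covering of $\Sp_{2g}(\R)$. This is Borel's theorem \cite{Bo81}; see \cite{Ts} for the range.
\item[(d)] Let $\bG\subset\GL_n$ be an algebraic group and $v\in\Z^n$. The set of $v'\in\Z^n$ that lie in $\bG(\Z_p)v$ for every prime $p$ is a finite union of orbits of $\bG(\Z)$. This is due to Borel and Serre \cite{Bo63,BS}; see \cite[Chapter 9]{Se}.
\end{enumerate}

\begin{lemma}\label{rigid}
Let $D\subset\GL_n(\Z)$ have a normal unipotent subgroup $D_0$ such that $D/D_0$ is a quotient of a subgroup of finite index in $\GL_g(\Z)$, where $g\ge3$. Then $D$ is an arithmetic subgroup of its Zariski closure.
\end{lemma}

\begin{proof}
Let $\bD\supset\bD_0$ be the closures of $D\supset D_0$. By (a), $D_0$ has finite index in $\bD_0(\Z)$. By (b), the homomorphism from a subgroup of finite index in $\SL_g(\Z)$ to $\bD/\bD_0$ virtually agrees with a morphism $\SL_g\to\bD/\bD_0$. By density, the image of this morphism is the identity component. By (a), the images of $D$ and of $\bD(\Z)$ in $\bD/\bD_0$ are both arithmetic, hence commensurable. So $D$ has finite index in $\bD(\Z)$.
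\end{proof}

\begin{proof}[Proof of Proposition~\ref{arith}]
The idea is to apply Lemma~\ref{rigid} to $A$ and to $B$ separately, after placing both in one algebraic group.

\smallskip\noindent
\textbf{Step 1: a splitting.}
Let $\bN$ be the unipotent group whose rational points form the Malcev completion of $\bar N$. Write $\bar z\in\bN(\Q)$ for the image of $z\in N$. The group $\Gamma$ acts on $\bN$ by conjugation. Put
\[
\Gamma_\Q=(\bN(\Q)\rtimes\Gamma)/\{(\bar z^{-1},z):z\in N\}.
\]
This is an extension of $\Sp(H)$ by $\bN(\Q)$, and it receives a homomorphism from $\Gamma$.

Let $\bSp$ be the symplectic group of $H\otimes\Q$. By (b), the outer action $\Sp(H)\to\Out(\bN)(\Q)$ agrees on a subgroup $\Delta$ of finite index with a morphism $\bSp\to\Out(\bN)$. The group of inner automorphisms of $\bN$ is unipotent. So by the Levi decomposition this morphism lifts to a morphism $\theta\colon\bSp\to\Aut(\bN)$.

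Let $C$ be the group of those $\gamma\in\Gamma_\Q$ such that $\gamma_*\in\Delta$ and conjugation by $\gamma$ acts on $\bN$ as $\theta(\gamma_*)$. Every rational inner automorphism of $\bN$ comes from $\bN(\Q)$. Hence $C$ is an extension of $\Delta$ by the center of $\bN(\Q)$, which is an algebraic representation of $\bSp$ through $\theta$. Let $\tilde\Delta$ be the preimage of $\Delta$ in the universal covering of $\bSp(\R)$. The class $\kappa$ pulls back to zero on $\tilde\Delta$. By (c), the projection $\tilde\Delta\to\Delta$ lifts to a homomorphism $\sigma\colon\tilde\Delta\to C$.

Let $P_V$ and $P_W$ be the identity components of the stabilizers of $L_V\otimes\R$ and $L_W\otimes\R$ in $\bSp(\R)$. Each is homotopy equivalent to $\mathrm{SO}(g)$, and so has finite fundamental group. Since $\pi_1\bSp(\R)=\Z$, each lifts uniquely by a continuous homomorphism to the universal covering. The two lifts agree on the identity component $S$ of $P_V\cap P_W$, and $S$ has finite index in $P_V\cap P_W$. Composing with $\sigma$, we get sections
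\[
\sigma_V\colon\Delta\cap P_V\to C,\qquad\sigma_W\colon\Delta\cap P_W\to C,
\]
which agree on $\Delta\cap S$.

For $\gamma\in\Gamma$ with $\gamma_*\in\Delta\cap P_V$, write $\gamma=\nu\,\sigma_V(\gamma_*)$ in $\Gamma_\Q$, with $\nu\in\bN(\Q)$. Put
\[
j_V(\gamma)=(\nu,\gamma_*)\in(\bN\rtimes_\theta\bSp)(\Q).
\]
This defines a homomorphism $j_V$. Define $j_W$ in the same way. The homomorphisms $j_V$ and $j_W$ agree on the preimage of $\Delta\cap S$, and both send $z\in N$ to $\bar z$.

\smallskip\noindent
\textbf{Step 2: the two stabilizers.}
Let $A_1=\{a\in A:a_*\in\Delta\cap P_V\}$, which has finite index in $A$. The action on $H/L_V$ gives a homomorphism $A\to\GL_g(\Z)$ with kernel $A'$. It is onto, because $A$ contains the mapping cylinders of the diffeomorphisms of $\Sigma$ that extend over $V$. By Lemma~\ref{nilp}, $A'$ is finitely generated, and hence so is $A_1$.

Choose a $\Delta$--invariant lattice in the Lie algebra of $\bN$ that contains the logarithms of the $\bN$--components of a finite set of generators of $j_V(A_1)$. Its exponential generates a $\Delta$--invariant arithmetic subgroup of $\bN(\Q)$. So $j_V(A_1)$ is contained in an arithmetic subgroup of $\bN\rtimes\bSp$. The subgroup $j_V(A_1\cap A')$ is unipotent, since its image in $\bSp$ lies in $U_{L_V}$. By Lemma~\ref{rigid}, $j_V(A_1)$ is arithmetic in its closure $\mathsf A$.

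In the same way, $B_1=\{b\in B:b_*\in\Delta\cap P_W\}$ has finite index in $B$, and $j_W(B_1)$ is arithmetic in its closure $\mathsf B$.

\smallskip\noindent
\textbf{Step 3: the fiber product.}
Let $\bL\subset\mathsf A\times\mathsf B$ be the algebraic group of pairs with the same image in $\bSp$. Then $\bL(\Q)\cap(j_V(A_1)\times j_W(B_1))$ is an arithmetic subgroup of $\bL$. Put
\[
\Lambda_1=\{(a,b)\in A_1\times B_1:a_*=b_*\in S\}.
\]
This group has finite index in $\Lambda$. Its image under $j_V\times j_W$ has finite index in the arithmetic group just described.

The group $\bL$ acts algebraically on $\bN$ by $(\gamma_1,\gamma_2)\cdot\nu=\gamma_1\nu\gamma_2^{-1}$. It therefore acts algebraically on $E\otimes\Q$, which is the enveloping algebra of the Lie algebra of $\bN$ modulo the $c$th power of its augmentation ideal. Since $j_V=j_W$ over $\Delta\cap S$, this action restricts to $\rho$ on $\Lambda_1$.

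By (a), $\rho(\Lambda_1)$ is an arithmetic subgroup of the image of $\bL$. It is then also arithmetic in its own Zariski closure, which has finite index in $\bG$. The proposition follows.
\end{proof}

\subsection{Finiteness of the number of classes}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take $M_0=M$, and suppose that $M_x$ has the same finite type invariants as $M$. For a prime power $p^a$, let $K\subset N$ be the kernel of the action of $N$ on $E/p^aE$ by left multiplication. This subgroup is normal in $\Gamma$. The action is unipotent, so $N/K$ is a finite $p$--group.

By Proposition~\ref{local}, $x=w\,(\lambda\cdot1)$ for some $w\in K$ and $\lambda\in\Lambda$. Therefore
\[
e(x)\equiv\rho(\lambda)\,e(1)\pmod{p^aE}.
\]
This holds for all $a$, and $\bG(\Z_p)$ is compact. Hence $e(x)\in\bG(\Z_p)\,e(1)$ for every prime $p$.

By (d), all such vectors $e(x)$ lie in finitely many orbits of $\bG(\Z)$. By Proposition~\ref{arith} they lie in finitely many orbits of $\Lambda$. The map $e$ is equivariant with finite fibers, so the elements $x$ lie in finitely many orbits of $\Lambda$ in $N$. Each orbit is one $Y_k$--equivalence class.
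\end{proof}

\section{Examples and remarks}\label{sec6}

\subsection{Infections of the $3$--torus}
Let $T^3=\R^3/\Z^3$ have coordinates $(u,v,t)$. Fix $n\ge2$. For an integer $c$ prime to $n$, consider the disjoint oriented knots
\[
K_1=\{(s,0,0):s\in\R\},\qquad K_2(c)=\{(cs,\tfrac12,ns):s\in\R\},
\]
framed by the vector field $\partial/\partial v$. Their homology classes are $\kappa_1=(1,0,0)$ and $\kappa_2=(c,0,n)$.

For $i=1,2$, let $E_i$ be the exterior of an oriented null-homologous knot $J_i$ in a closed $3$--manifold. Choose a connected Seifert surface $F_i\subset E_i$. We assume that $E_1$ is \emph{reversible}, meaning that it has an orientation-preserving self-diffeomorphism acting as $-1$ on $H_1(\partial E_1)$.

\begin{definition}
Let $M(c)$ be the closed manifold obtained from $T^3$ by replacing tubular neighborhoods of $K_1$ and $K_2(c)$ with $E_1$ and $E_2$. The meridian of $J_i$ is glued to the framing longitude of $K_i$, and $\partial F_i$ is glued to the meridian of $K_i$.
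\end{definition}

Cutting the exterior of $K_1\cup K_2(c)$ along the tori $v=\pm\frac14$ gives two products of a pair of pants with a circle. Hence $M(c)$ is Haken, and so aspherical, if $E_1$ and $E_2$ are irreducible with incompressible boundary.

\begin{lemma}\label{symm}
We have $M(c+n)\cong M(c)\cong M(-c)$.
\end{lemma}

\begin{proof}
The shear $(u,v,t)\mapsto(u+t,v,t)$ fixes $K_1$, takes $K_2(c)$ to $K_2(c+n)$, and preserves the framings. The map $(u,v,t)\mapsto(-u,-v,t)$ takes $K_2(c)$ to $K_2(-c)$, reverses $K_1$, and preserves the framings up to isotopy. It extends over $E_1$ by reversibility.
\end{proof}

Finite type invariants allow the sign in Lemma~\ref{symm} to be chosen separately at each prime.

\begin{proposition}\label{same}
Let $c$ and $c'$ be prime to $n$. Suppose that for each prime power $p^e$ dividing $n$ we have $c'\equiv\pm c\pmod{p^e}$, where the sign may depend on $p$. Then $M(c)$ and $M(c')$ have the same finite type invariants.
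\end{proposition}

For instance, this applies to $n=12$, $c=1$ and $c'=5$.

\subsection{Closed braids}
Let $\Ann=\{(u,v):\frac14<v<\frac34\}\subset T^2$. Let $G_n$ be the $n$--strand braid group of this annulus, based at the points $(j/n,\frac12)$, and let $P_n$ be its pure subgroup. Let $\delta_n\in G_n$ be the braid that translates all the points by $1/n$ in the $u$--direction. Its power $\delta_n^n$ is traced out by a loop of rotations of $\Ann$, so it is central.

Suppose that the permutation of $\beta\in G_n$ is an $n$--cycle. Then the closure of $\beta$ is a knot in $\Ann\times S^1\subset T^3$. It is disjoint from $K_1$ and is framed by $\partial/\partial v$. Using it in place of $K_2(c)$, we obtain a manifold $M[\beta]$. This depends only on the conjugacy class of $\beta$, and $M[\delta_n^c]=M(c)$.

\begin{lemma}\label{class}
The manifolds $M[\beta]$ are all $Y_1$--equivalent. Let $f$ be a finite type invariant with values in $\Z/p^a$. Then there is a subgroup $Q\subset P_n$, normal in $G_n$, such that $P_n/Q$ is a finite $p$--group and $f(M[\beta])$ depends only on the conjugacy class of $\beta$ in $G_n/Q$.
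\end{lemma}

\begin{proof}
Place the base points of the braid on the torus $t=\frac12$, which misses $K_1$. Remove from this torus the $n$ meridian disks of the closed braid, and attach $n$ disjoint parallel copies of $F_2$. The result is a closed connected surface $F\subset M[\beta]$.

A pure braid $w$ is realized by an isotopy of $T^2$ that is supported in $\Ann$ and moves the $n$ disks by translations. The final diffeomorphism is the identity on the disks. It therefore defines a diffeomorphism $\hat w$ of $F$ that is the identity on the copies of $F_2$. Cutting $M[\beta]$ along $F$ and regluing by $\hat w$ gives $M[w\beta]$.

The map $\hat w$ changes the homology class of a curve in the punctured torus only by classes of boundary circles, and these bound in $F$. So $\hat w$ acts trivially on $H_1(F)$. Its mapping cylinder is thus a homology cylinder, which is $Y_1$--equivalent to $F\times[0,1]$. Since all $n$--cycles are conjugate, the first assertion follows.

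Let $f$ be of type $d$. Apply Lemma~\ref{disjoint} to $d+1$ parallel copies of $F\times[0,1]$. It shows that, for every $\beta$, the linear extension of $w\mapsto f(M[w\beta])$ vanishes on the ideal
\[
\mathfrak a=I(P_n)^{d+1}+p^a\Z[P_n].
\]
Put $Q=\{w\in P_n:w-1\in\mathfrak a\}$. This is a characteristic subgroup of $P_n$, and $f(M[w\beta])=f(M[\beta])$ for $w\in Q$. Since $P_n$ is finitely generated, $\Z[P_n]/\mathfrak a$ is a finite ring of $p$--power order. The image $\bar I$ of $I(P_n)$ in it is nilpotent, so $1+\bar I$ is a finite $p$--group. The group $P_n/Q$ embeds in $1+\bar I$.
\end{proof}

\begin{lemma}\label{sylow}
Let $Q\subset P_n$ be a normal subgroup of $G_n$ such that $P_n/Q$ is a finite $p$--group. Write $n=p^em$, where $e\ge0$ and $p\nmid m$. Let $c$ and $c'$ be prime to $n$, with $c'\equiv c\pmod{p^e}$. Then there is $c''\equiv c\pmod n$ such that $\delta_n^{c''}$ and $\delta_n^{c'}$ are conjugate in $G_n/Q$.
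\end{lemma}

\begin{proof}
Lifting braids through the $p^e$--fold cyclic covering $(u,v)\mapsto(p^eu,v)$ of $\Ann$ gives a homomorphism $G_m\to G_n$ that sends $\delta_m$ to $\delta_n$. Let $\bar G$, $R$ and $\delta$ be the images of $G_m$, $P_m$ and $\delta_m$ in the finite group $G_n/Q$. The lift of a pure braid permutes each fiber of the covering by a deck transformation, so its $p^e$th power is pure. Hence $R$ is a $p$--group. It is normal in $\bar G$. The element $\delta^m$ lies in $R$ and is central in $\bar G$.

Write $\delta=\zeta\xi$, where $\zeta$ and $\xi$ are powers of $\delta$, the order of $\zeta$ is a power of $p$, and the order of $\xi$ is prime to $p$. Then $\xi^m=1$, and $\zeta$ is a power of $\delta^m$. So $\zeta$ lies in $R$ and is central in $\bar G$.

The permutations of $\delta_m^c$ and $\delta_m^{c'}$ are both $m$--cycles. So there is $\gamma\in\bar G$ with $\gamma\delta^c\gamma^{-1}\in\delta^{c'}R$, and hence
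\[
\gamma\xi^c\gamma^{-1}\in\xi^{c'}R .
\]
Both $\xi^c$ and $\xi^{c'}$ generate $\langle\xi\rangle$. Thus $\langle\xi\rangle$ and $\gamma\langle\xi\rangle\gamma^{-1}$ are two complements of the normal Sylow subgroup $R$ in $R\langle\xi\rangle$. By the Schur--Zassenhaus theorem they are conjugate by an element of $R$. After multiplying $\gamma$ on the left by this element, we have
\[
\gamma\xi^c\gamma^{-1}\in\langle\xi\rangle\cap\xi^{c'}R=\{\xi^{c'}\}.
\]

Choose $s\ge e$ with $\zeta^{p^s}=1$. Choose $c''$ with $c''\equiv c\pmod m$ and $c''\equiv c'\pmod{p^s}$. Then $c''\equiv c\pmod n$, and
\[
\gamma\delta^{c''}\gamma^{-1}=\gamma\zeta^{c'}\xi^{c}\gamma^{-1}=\zeta^{c'}\xi^{c'}=\delta^{c'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{same}]
The two manifolds are $Y_1$--equivalent by Lemma~\ref{class}. By Lemma~\ref{pgroup}(1) it suffices to consider a finite type invariant $f$ with values in $\Z/p^a$. Let $p^e$ be the largest power of $p$ dividing $n$. By Lemma~\ref{symm} we may change the sign of $c$ so that $c'\equiv c\pmod{p^e}$. By Lemmas~\ref{class} and~\ref{sylow}, $f(M(c'))=f(M(c''))$ for some $c''\equiv c\pmod n$. By Lemma~\ref{symm}, $M(c'')\cong M(c)$.
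\end{proof}

\subsection{Cohomology rings and Alexander polynomials}
Let $n$ be a product of $s$ distinct odd primes, where $2^{s-1}\ge m$ and $m$ is as in Theorem~\ref{examples}. There are $2^s$ residues $c$ modulo $n$ with $c^2\equiv1$. By Proposition~\ref{same}, the corresponding manifolds $M(c)$ all have the same finite type invariants. The residues fall into $2^{s-1}$ pairs $\pm c$, and we shall distinguish these pairs.

In both families below, $H_1(M(c))$ is the direct sum of $H_1(T^3)$ and a free abelian group. The classes $\kappa_1$ and $\kappa_2$ are primitive, and $c$ is the only residue modulo $n$ for which $\kappa_2-c\kappa_1$ is divisible by $n$. Hence:
\begin{equation}\label{crit}
\begin{gathered}
\text{if an isomorphism $H_1(M(c))\to H_1(M(c'))$ takes $\kappa_i$ to $\pm\kappa_i$ for $i=1,2$,}\\
\text{then $c'\equiv\pm c\pmod n$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of 1 of Theorem~\ref{examples}]
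Let $F_1$ and $F_2$ have genus $4$ and $8$, each with one boundary component, and put $E_i=F_i\times S^1$. This is the exterior of a null-homologous knot in a connected sum of copies of $S^1\times S^2$, with meridian $\{*\}\times S^1$. It is reversible, by the product of a reflection of $F_i$ and a reflection of $S^1$. The manifold $M=M(c)$ is aspherical, and
\[
H_1(M)=H_1(T^3)\oplus H_1(F_1)\oplus H_1(F_2)\cong\Z^{27}.
\]

Let $X_i\subset H^1(M;\Q)$ be the image of $H^1(F_i,\partial F_i;\Q)$ under the map $M\to F_i/\partial F_i$ that collapses the complement of $E_i$. The subspace $X_1\oplus X_2$ has codimension $3$. Classes in $X_1$ and in $X_2$ have disjoint supports, so their products vanish. For $\alpha,\alpha'\in X_i$, the product $\alpha\cup\alpha'$ is Poincar\'e dual to $\pm(\alpha\cdot\alpha')\kappa_i$, where $\alpha\cdot\alpha'$ is the intersection number in $F_i$.

For $\omega\in H^1(M;\Q)$, let $r(\omega)$ be the rank of the alternating form $(\alpha,\alpha')\mapsto\langle\omega\cup\alpha\cup\alpha',[M]\rangle$ on $H^1(M;\Q)$. The restriction of this form to $X_1\oplus X_2$ has rank $8\varepsilon_1+16\varepsilon_2$, where $\varepsilon_i=0$ if $\omega(\kappa_i)=0$ and $\varepsilon_i=1$ otherwise. Therefore
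\[
8\varepsilon_1+16\varepsilon_2\le r(\omega)\le8\varepsilon_1+16\varepsilon_2+6 .
\]
So $r(\omega)$ determines $\varepsilon_1$ and $\varepsilon_2$. The cohomology ring thus determines the two hyperplanes $\omega(\kappa_i)=0$, and hence the primitive classes $\kappa_i$ up to sign.

By \eqref{crit}, the rings of $M(c)$ and $M(c')$ are not isomorphic unless $c'\equiv\pm c\pmod n$. The cohomology ring is an invariant of $Y_2$--equivalence \cite{Ma03}.
\end{proof}

\begin{proof}[Proof of 2 of Theorem~\ref{examples}]
Choose $r\ge2$ with $2r-1\ge k$. The coefficient of $z^{2r}$ in the Conway polynomial is a Vassiliev invariant of type $2r$ whose weight system is nonzero on the wheel with $2r$ legs \cite{KSA}. By \cite[Section 8.2]{Ha}, surgery on a graph clasper of that shape gives a knot $J\subset S^3$ which is $C_{2r}$--equivalent to the unknot and has Conway polynomial $1+az^{2r}+\cdots$ with $a\ne0$. Let $J_1$ be the connected sum of $J$ and its reverse, and let $J_2=J_1\#J_1$. Then $E_1$ is reversible, and $M(c)$ is an aspherical homology $3$--torus.

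A $C_{2r}$--move on a knot is a $Y_{2r-1}$--surgery on its exterior. If $J_1$ and $J_2$ are replaced by unknots, the construction returns $T^3$. So $M(c)$ is $Y_k$--equivalent to $T^3$.

Write $\mathcal H=H_1(M(c))\cong\Z^3$ and $I=I(\mathcal H)$. The Alexander polynomial of $T^3$ is $1$. By the multiplicativity of Reidemeister torsion \cite{Tu}, the Alexander polynomial of $M(c)$ is
\[
\Delta_c=\Delta_{J_1}(\kappa_1)\,\Delta_{J_2}(\kappa_2)\in\Z[\mathcal H],
\]
up to multiplication by $\pm\mathcal H$. With the symmetric normalization, $\Delta_c-1$ lies in $I^{2r}$. Its class in $I^{2r}/I^{2r+1}=\mathrm{Sym}^{2r}\mathcal H$ is
\[
\phi_c=2a\,(\kappa_1^{2r}+2\kappa_2^{2r}).
\]

Suppose that an isomorphism of first homology groups takes $\Delta_c$ to $\pm h\Delta_{c'}$ modulo $I^{2r+1}$, for some group element $h$. Reducing modulo $I^2$ shows that $\pm h=1$. So the isomorphism takes $\phi_c$ to $\phi_{c'}$. The form $\phi_c$ determines the plane spanned by $\kappa_1$ and $\kappa_2$. Its Hessian as a binary form is a nonzero multiple of $(\kappa_1\kappa_2)^{2r-2}$, which determines the two lines spanned by the $\kappa_i$. The $\kappa_i$ are primitive and their coefficients in $\phi_c$ are different, so each $\kappa_i$ is determined up to sign. By \eqref{crit}, $c'\equiv\pm c\pmod n$.

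It remains to use a theorem of Massuyeau \cite{Ma10}. For closed manifolds with $b_1>0$, equipped with a marking and an Euler structure, the Reidemeister--Turaev torsion modulo any fixed power of $I$ is a finite type invariant. In our situation the torsion is the Alexander polynomial up to $\pm\mathcal H$ \cite{Tu}. So there is an $l$ such that any $Y_l$--equivalence from $M(c)$ to $M(c')$ induces an isomorphism as in the preceding paragraph. No such equivalence exists unless $c'\equiv\pm c\pmod n$.
\end{proof}

\begin{remark}
There is no conflict with Theorem~\ref{marked}. For $n=12$, the manifolds $M(1)$ and $M(5)$ are distinguished by finite type invariants of marked manifolds, whichever markings are chosen. But the lattices $H_1$, together with their classes $\pm\kappa_1$ and $\pm\kappa_2$, are isomorphic over $\Z_p$ for every prime $p$. An isomorphism is given by a $p$--adic shear, which for $p=3$ must be combined with a change of sign.
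\end{remark}

\begin{remark}
All our examples have first Betti number at least $3$. We do not know whether the finite ambiguity in Theorem~\ref{finite} can occur for smaller Betti numbers, in particular for rational homology spheres.
\end{remark}

\end{document}
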